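\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{res}{}{}{\slshape}{}{\bfseries}{.}{ }{{\mdseries(#2)} #1}
\newtheoremstyle{dfn}{}{}{\upshape}{}{\bfseries}{.}{ }{{\mdseries(#2)} #1}
\newtheoremstyle{pg}{}{}{\upshape}{}{\bfseries}{.}{ }{{\mdseries(#2)} #3}
\newtheoremstyle{intro}{}{}{\slshape}{}{\bfseries}{.}{ }{#3}
\theoremstyle{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{dfn}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{pg}
\newtheorem{pg}[thm]{}
\theoremstyle{intro}
\newtheorem*{ithm}{}
\numberwithin{equation}{thm}

\newcommand{\Rhat}{\widehat{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fP}{\mathfrak{P}}
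\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{K^{\Rhat}}
\newcommand{\Ry}{R\langle y\rangle}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\pr}[1]{\textup{(\ref{#1})}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Koszul descent without excellence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Sather-Wagstaff proved that, over an excellent henselian local ring $R$, the Koszul extension of every homologically finite $\Rhat$-complex $N$ descends to $R$. We replace excellence by a condition at individual primes: the formal fibers need to be geometrically regular only where $N$ fails to be locally a direct summand of an extended complex. Moreover, modules descend to modules.

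The same methods give a local criterion for a complex to be extended from an arbitrary henselian local ring. We apply these results to the Auslander Condition over rings that are not Cohen--Macaulay, and to descent of dualizing and semidualizing complexes to rings that are not excellent.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R$ is a commutative noetherian local ring, $\m$ is its maximal ideal, and $\Rhat$ is its completion. Our subject is the following question: How well can a homologically finite $\Rhat$-complex $N$ be matched by a complex defined over $R$? In the best case $N$ is \emph{extended}, that is, $N\simeq\Rhat\otimes_RM$ for a homologically finite $R$-complex $M$.

For henselian $R$ there are two general answers. One restricts $N$: Elkik \cite{Elk} proved that a module which is locally free on the punctured spectrum is extended. For related results see \cite{Asg,BHST,FSW}. The other restricts $R$. Call a sequence $\ba$ in $\m$ \emph{co-complete} if $R/(\ba)$ is complete, and let $\K(\ba)$ be its Koszul complex over $\Rhat$. Christensen and Sather-Wagstaff \cite[thm.~A]{CS} proved that if $R$ is excellent, then for every $N$ there is an $M$ such that $\K(\ba)\otimes_RM$ and $\K(\ba)\otimes_{\Rhat}N$ are isomorphic in the derived category of differential graded (DG) $\K(\ba)$-modules.

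The proof in \cite{CS} rests on Artin approximation, which by a theorem of Rotthaus \cite{Rot90} fails for every ring that is not excellent. This is not just a defect of the method: we show in \pr{prp:ap} that if the conclusion holds for all complexes over all module-finite local $R$-algebras, then $R$ is excellent and henselian. We therefore look for a hypothesis that depends on the complex.

Let $W(N)$ be the set of primes $\q$ of $\Rhat$ such that $N_\q$ is not a direct summand of $\Rhat_\q\otimes_RM$ for any homologically finite $R$-complex $M$. It is a closed set, and for a module it is contained in the nonfree locus. The \emph{formal fiber at $\q$} is the local $k(\p)$-algebra $\Rhat_\q/\p\Rhat_\q$, where $\p=\q\cap R$. Our main result, contained in \pr{thm:main}, says that only the formal fibers along $W(N)$ matter.

\begin{ithm}[Theorem A]
Let $R$ be a henselian local ring and $N$ a homologically finite $\Rhat$-complex. Assume that the formal fiber at each $\q\in W(N)$ is geometrically regular. For every co-complete sequence $\ba$ there is a homologically finite $R$-complex $M$ such that
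\[
\K(\ba)\otimes_RM\simeq\K(\ba)\otimes_{\Rhat}N\quad\text{in }\D(\K(\ba)).
\]
If $N$ is a module, then $M$ can be chosen to be a module.
\end{ithm}

Over an excellent ring the assumption holds for every $N$, so Theorem~A contains \cite[thm.~A]{CS}. Even in that case the last assertion goes beyond \cite{CS}, where it is proved for maximal Cohen--Macaulay modules. The complexes $M$ for the various $\ba$ are all specializations of one complex over a ring of algebraic power series. For this stronger conclusion the hypothesis is sharp, prime by prime, in the sense made precise in \pr{prp:sharp}.

When $W(N)$ is small enough, the descent is exact. The next result, proved in \pr{thm:punct} and \pr{thm:local}, contains Elkik's theorem on modules.

\begin{ithm}[Theorem B]
Let $R$ be a henselian local ring. The following conditions on a homologically finite $\Rhat$-complex $N$ are equivalent.
\begin{enumerate}
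\item[(i)] $N$ is extended from $R$.
\item[(ii)] $W(N)$ contains no prime other than the maximal ideal.
\item[(iii)] For every $\q\in\Spec\Rhat$, the completion of $N_\q$ is a direct summand of a complex extended from the completion of $R_{\q\cap R}$.
\end{enumerate}
\end{ithm}

We give two applications. The first, \pr{thm:ac}, removes the Cohen--Macaulay hypothesis from \cite[thm.~C]{CS}. Cohen--Macaulay rings are treated further by Christensen and Holm \cite{CH}.

\begin{ithm}[Theorem C]
An excellent henselian local ring satisfies the (Uniform) Auslander Condition if and only if its completion does.
\end{ithm}

The second application is \pr{thm:sdc}. For excellent rings, part (a) is due to Hinich \cite{Hin}, see also Rotthaus \cite{Rot96}, and part (b) is \cite[thm.~D]{CS}. Lyu \cite{Lyu} extended Hinich's theorem to henselian pairs with regular completion map.

\begin{ithm}[Theorem D]
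Let $R$ be a henselian local ring.
\begin{enumerate}
\item[(a)] $R$ has a dualizing complex if and only if its formal fibers are Gorenstein.
\item[(b)] If $R$ contains $\mathbb{Q}$ and its formal fibers are complete intersections, for example if $R$ is a quotient of a regular local $\mathbb{Q}$-algebra, then $\Rhat\otimes_R-$ induces a bijection on isomorphism classes of semidualizing complexes.
\end{enumerate}
\end{ithm}

The substitute for Artin approximation is \pr{thm:des}, a form of Popescu's desingularization theorem \cite{Pop} that requires regular fibers only over the singular points of the given system of equations. It does not apply directly to the equations that describe $N$, as these may well be singular outside $W(N)$. We get around this by converting $N$ into a module over an endomorphism ring, and by realizing that module as a summand of a syzygy of a complex that is exact outside $W(N)$. Such a complex can be built one differential at a time, and each step is a linear problem that is smooth outside $W(N)$.

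Section~\ref{sec:cx} sets up the passage from complexes to modules. Theorem~A is proved in Sections~\ref{sec:des}--\ref{sec:main}, and its hypotheses are examined in Section~\ref{sec:sharp}. Theorem~B is proved in Section~\ref{sec:exact}, and the applications are in Sections~\ref{sec:ac} and~\ref{sec:sdc}.

\section{Complexes and module structures}\label{sec:cx}

Rings are commutative and noetherian, except for endomorphism rings and the algebra $\Lambda$ below. For an $R$-algebra $B$ we set $\Lambda_B=B\otimes_R\Lambda$. Modules over $\Lambda_B$ are right modules.

\begin{pg}[Complexes]\label{cx}
We use the notation of \cite{CS}. Complexes are graded homologically, and they are \emph{homologically finite} if their total homology is finitely generated. Hard truncations are written $X_{\le m}$ and $X_{\ge m}$. The soft truncation $\tau_{\le m}X$ is obtained from $X_{\le m}$ by replacing $X_m$ with $\Coker\partial_{m+1}$.

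Let $K$ be the Koszul complex on a sequence $y$ in the maximal ideal of a local ring, and let $X$ have finitely generated homology modules. By \cite[(1.1.1)]{CS},
\begin{equation}\label{eq:infsup}
\inf(K\otimes X)=\inf X\qquad\text{and}\qquad\sup X\le\sup(K\otimes X).
\end{equation}
If $X$ is a module and $\HH_1(K\otimes X)=0$, then $\HH_i(K\otimes X)=0$ for all $i>0$; see \cite[thm.~16.5]{Mat}. We refer to this as \emph{Koszul rigidity}.
\end{pg}

\begin{pg}[Vanishing of Tor]\label{tor}
Let $B\to T$ be a ring homomorphism and $Y_2\to Y_1\to Y_0$ a complex of $B$-modules that becomes exact over $T$. If $\Tor_1^B(T,Y_0)=0$, then $\Tor_1^B(T,\Coker\partial_1)=0$. Indeed, the injection $T\otimes_B\Coker\partial_2\to T\otimes_BY_0$ factors through a surjection onto $T\otimes_B\partial_1(Y_1)$. Hence $T\otimes_B\partial_1(Y_1)\to T\otimes_BY_0$ is injective.
\end{pg}

\begin{dfn}
Let $A\to T$ be a flat homomorphism and $N$ a homologically finite $T$-complex. Let $E_A(N)$ be the two-sided ideal of $\End_{\D(T)}(N)$ consisting of the morphisms that factor through $T\otimes_AM$ for some homologically finite $A$-complex $M$. Set
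\[
\fe_A(N)=\{t\in T\mid t\cdot1_N\in E_A(N)\}\qquad\text{and}\qquad W_A(N)=V(\fe_A(N))\subseteq\Spec T.
\]
Thus $W_A(N)$ is empty if and only if $N$ is a direct summand of a complex extended from $A$. For $R\to\Rhat$ we omit the subscript.
\end{dfn}

\begin{lem}\label{lem:bc}
If $T\to T'$ is flat, then $E_A(T'\otimes_TN)=T'\otimes_TE_A(N)$, and $W_A(T'\otimes_TN)$ is the preimage of $W_A(N)$. In particular, $\q\notin W_A(N)$ if and only if $N_\q$ is a direct summand of a complex extended from $A$, equivalently from $A_{\q\cap A}$.
\end{lem}

\begin{proof}
The ideal $E_A(N)$ is the sum, over all $M$, of the images of the composition maps
\[
\Hom_{\D(T)}(T\otimes_AM,N)\otimes_T\Hom_{\D(T)}(N,T\otimes_AM)\longrightarrow\End_{\D(T)}(N).
\]
These maps commute with flat base change, and so does the annihilator of the class of $1_N$ modulo $E_A(N)$. For the last assertion take $T'=T_\q$, and note that every homologically finite complex over a localization of $A$ is extended from $A$.
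\end{proof}

The next result uses Auslander's device of passing to an endomorphism ring.

\begin{prp}\label{prp:proj}
Let $N$ be a homologically finite $\Rhat$-complex. There exist a module-finite $R$-algebra $\Lambda$, a finitely generated $\Lambda_{\Rhat}$-module $P$, and for every $R$-algebra $B$ an additive functor $\Phi$ from $\Lambda_B$-modules to bounded $B$-complexes, such that:
\begin{enumerate}
\item[(a)] $\Phi$ commutes with base change, each term of $\Phi(Q)$ is a direct summand of the $B$-module $Q$, and $\Phi(P)\simeq N$.
\item[(b)] For $h\in\fe(N)$, the map $h\cdot1_P$ factors through a finite free $\Lambda_{\Rhat}$-module.
\end{enumerate}
\end{prp}

\begin{proof}
After a shift, $N$ has a resolution $F$ by finite free modules with $F_n=0$ for $n<0$. Fix $m\ge\max\{0,\sup N\}$ and set $X=\tau_{\le m}F\simeq N$. As $\fe(N)$ is finitely generated, there is a single bounded below complex $G$ of finite free $R$-modules such that, for each $h\in\fe(N)$, the map $h\cdot1_F$ is homotopic to a composite $F\to\Rhat\otimes_RG\to F$. Let $\Delta^n$ be the complex $R\xrightarrow{1}R$ in degrees $n$ and $n-1$, and set
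\[
L=\tau_{\le m}G\oplus\Delta^0\oplus\dots\oplus\Delta^m.
\]
Let $\Lambda$ be the ring of chain maps $L\to L$, and let $P$ be the module of chain maps $\Rhat\otimes_RL\to X$. By flatness, $\Lambda_{\Rhat}$ is the ring of chain endomorphisms of $\Rhat\otimes_RL$.

(a) Let $\varepsilon_n\in\Lambda$ be the projection onto $\Delta^n$, and let $\delta_n\in\Lambda$ be given by the map $\Delta^{n-1}\to\Delta^n$ that is the identity in degree $n-1$. Define $\Phi(Q)_n=Q\varepsilon_n$ for $0\le n\le m$, with multiplication by $\delta_n$ as differential. A chain map $\Rhat\otimes_R\Delta^n\to X$ is the same as an element of $X_n$, and this identification gives $\Phi(P)\cong X$.

(b) Up to homotopy, $h\cdot1_X$ factors through $\Rhat\otimes_R\tau_{\le m}G$. A null-homotopic endomorphism of $X$ factors through $\bigoplus_{0\le n<m}X_n\otimes_R\Delta^{n+1}$, and these $X_n$ are free. So the chain map $h\cdot1_X$ factors through a finite sum of copies of $\Rhat\otimes_RL$. Now take chain maps from $\Rhat\otimes_RL$.
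\end{proof}

The following is a variant of a result of Takahashi \cite[cor.~3.2]{Tak}; see also \cite[thm.~3.1]{BHST}.

\begin{lem}\label{lem:syz}
Let $P$ be a finitely generated $\Lambda_{\Rhat}$-module, and let $\bh=h_1,\dots,h_r$ be elements of $\Rhat$ such that each $h_i\cdot1_P$ factors through a free module. Let $F$ be a resolution of $P$ by finite free modules and set $Y=\K(\bh)\otimes_{\Rhat}F$. Then $\HH(Y)$ is annihilated by $\bh$ and vanishes in degrees above $r$, and $P$ is a direct summand of $\Omega=\Coker\partial^Y_{r+1}$.
\end{lem}

\begin{proof}
The claims on homology are standard. For the last claim use induction on $r$; the case $r=0$ is trivial. Let $Y'$ and $\Omega'=\Coker\partial_r^{Y'}$ correspond to $h_1,\dots,h_{r-1}$, and let $\pi\colon Y'_{r-1}\to\Omega'$ be the projection. Then $Y$ is the cone of $h_r$ on $Y'$. Since $\HH_r(Y')=0$, the map $(u,v)\mapsto(\partial u+h_rv,\pi v)$ on $Y_r=Y'_r\oplus Y'_{r-1}$ induces an isomorphism
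\[
\Omega\cong\{(z,w)\in Y'_{r-1}\oplus\Omega'\mid\pi z=h_rw\}.
\]
Let $\iota\colon P\to\Omega'$ be a split injection. The map $h_r\iota$ factors through a free module, so $h_r\iota=\pi\lambda$ for some $\lambda$. Then $(\lambda,\iota)\colon P\to\Omega$ is a split injection.
\end{proof}

\section{Desingularization along a closed set}\label{sec:des}

In this section $R$ need not be local. The \emph{fiber} of $R\to S$ \emph{at} $\q\in\Spec S$ is the $k(\p)$-algebra $S_\q/\p S_\q$, where $\p=\q\cap R$. Popescu's theorem \cite{Pop}, \cite[Tag 07GC]{St}, asserts that a flat homomorphism whose fibers are all geometrically regular is a filtered colimit of smooth ones.

\begin{thm}\label{thm:des}
Let $R\to S$ be flat, and let $A\to S$ be a homomorphism of $R$-algebras with $A$ of finite type. Assume that for every $\q\in\Spec S$, either $A$ is smooth over $R$ at $\q\cap A$, or the fiber of $R\to S$ at $\q$ is geometrically regular. Then $A\to S$ factors through a smooth $R$-algebra.
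\end{thm}

Note that $R_\p\to S_\q$ is not assumed to be a regular homomorphism at the primes of the second kind. The known proofs of Popescu's theorem \cite{Ogo,Pop,Spi,Swa} also proceed one prime at a time, and we follow their plan. Not having found the statement above in the literature, we deduce it from Popescu's theorem and the lemmas in \cite{St}. The proof occupies the rest of the section.

\begin{pg}[Tools]\label{tools}
Given $R\to A\to S$ with $A$ of finite type, let $\h(A/R)$ be the radical ideal of $S$ that defines the set of primes $\q$ such that $A$ is not smooth at $\q\cap A$. One says that $R\to A\to S$ \emph{can be resolved at} $\q$ if $A\to S$ factors through an $R$-algebra $B$ of finite type with $\h(A/R)\subseteq\h(B/R)\not\subseteq\q$. We use the notion of a \emph{strictly standard} element \cite[Tag 07C7]{St} only through the facts below. None of them requires $S$ to be flat.
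\begin{enumerate}
\item[(a)] Multiples of strictly standard elements are strictly standard, and the notion is stable under base change. There is an $A$-algebra $A^\sharp$ of finite type, with a retraction $A^\sharp\to A$, such that whenever $A_a$ is smooth over $R$, the algebra $A^\sharp_a$ is smooth over $R$ and all large powers of $a$ are strictly standard in $A^\sharp$. See \cite[Tags 07CC, 07CE, 07EZ]{St}. We map $A^\sharp$ to $S$ via the retraction.
\item[(b)] Let $\pi_1,\dots,\pi_d\in R$ map into $\q$ and be strictly standard in $A$. Assume that $\Ann\pi_i=\Ann\pi_i^2$ in both $R/(\pi_1^8,\dots,\pi_{i-1}^8)$ and $S/(\pi_1^8,\dots,\pi_{i-1}^8)$, for every $i$. If the reduction of $R\to A\to S$ modulo $(\pi_1^8,\dots,\pi_d^8)$ can be resolved at $\q$, then so can $R\to A\to S$. See \cite[Tag 07F8]{St}.
\item[(c)] If $\dim S_\q=0$ and $A_\p\to S_\q$ factors through a smooth $R_\p$-algebra, where $\p=\q\cap R$, then $R\to A\to S$ can be resolved at $\q$. See \cite[Tag 07FA]{St}.
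\end{enumerate}
We also use an elementary construction. Let $a_1,\dots,a_l$ define the nonsmooth locus of $A$, and let $s\in\h(A/R)$. For $n\gg0$, the map $A\to S$ extends to
\begin{equation}\label{eq:adj}
A_1=A[X,z_1,\dots,z_l]/(X^n-\textstyle\sum_ja_jz_j)\qquad\text{with } X\mapsto s.
\end{equation}
This algebra is smooth over $R$ wherever some $a_j$ is invertible. Hence $(A_1)_X$ is smooth and $\h(A/R)\subseteq\h(A_1/R)$. If $s$ comes from $\pi\in R$, then one can use $\pi$ in place of the variable $X$.
\end{pg}

\begin{pg}[Reductions]
By noetherian induction, assume that the theorem holds for $R/J\to S/JS$ for all ideals $J\ne0$. The hypothesis is inherited by each factorization $A\to A'\to S$ with $\h(A/R)\subseteq\h(A'/R)$. As $S$ is noetherian, we may thus assume that no such factorization enlarges $\h=\h(A/R)$. In particular, we are free to replace $A$ by $A_1$ or $A^\sharp$. If $\h=S$, then \eqref{eq:adj} with $\pi=1$ finishes the proof. Assume $\h\ne S$. We reach a contradiction by resolving at a prime that contains $\h$.

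Suppose first that $\h\cap R$ contains an element $\pi$ that is not nilpotent. By \eqref{eq:adj} and \pr{tools}(a), after replacing $\pi$ by a power, we may assume that $\pi$ is strictly standard in $A$ and that $\Ann\pi=\Ann\pi^2$ in $R$ and in $S$. By induction, $A/\pi^8A\to S/\pi^8S$ factors through a smooth $R/\pi^8R$-algebra. So \pr{tools}(b) applies at any prime containing $\h$.

It remains to treat the case where $\h\cap R$ is the nilradical. Fix a minimal prime $\p$ of $R$. There is a prime $\q$, minimal over $\h$, with $\q\cap R=\p$. The ring $R_\p$ is artinian and the fiber at $\q$ is geometrically regular, so $R_\p\to S_\q$ is a regular homomorphism. We shall resolve at $\q$.
\end{pg}

\begin{pg}[Coordinates]\label{coord}
Set $d=\dim S_\q$. Since $\h S_\q=\q S_\q$, there are $\xi_1,\dots,\xi_d\in\h$ that map to a regular system of parameters of $S_\q/\p S_\q$. Let $\xi_{d+1},\dots,\xi_r$ be powers of generators of $\h$, high enough to lie in $(\xi_1,\dots,\xi_d)S_\q$. Then $\h$ is the radical of $(\xi_1,\dots,\xi_r)$. By \eqref{eq:adj} we may assume that $A=R[X_1,\dots,X_n]/I$ with $n\ge r$, and that for $i\le r$ the variable $X_i$ maps to $\xi_i$ and $A_{X_i}$ is smooth. Write $\xi_i$ for the image of $X_i$ also when $i>r$.

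Take a second set of variables $x=x_1,\dots,x_n$, and set
\[
A'=A[x,w_{ij}\mid1\le i,j\le r]\big/\big(x_i-\textstyle\sum_{j\le r}w_{ij}X_j\mid1\le i\le r\big).
\]
Map $A'$ to $S$ by sending $x$ to $\xi$ and $(w_{ij})$ to the identity matrix. For $i\le r$ the algebra $A'_{x_i}$ is smooth over $R[x]$, because where $x_i$ is invertible, so is locally one of $X_1,\dots,X_r$. Form $A''=(A')^\sharp$ over $R[x]$, and fix $e\ge1$ such that $x_1^e,\dots,x_r^e$ are strictly standard in $A''$ over $R[x]$.
\end{pg}

\begin{pg}[A smooth chart]\label{chart}
We claim that $R[x]\to S$ extends to a polynomial ring $R[x,y]$, and that the kernel of $R[x,y]\to S$ contains $f_1,\dots,f_l$ with the following properties, where $\q_0$ is the contraction of $\q$.
\begin{enumerate}
\item[(a)] The Jacobian matrix of $f_1,\dots,f_l$ has rank $l$ modulo $\q_0$.
\item[(b)] In $R[x,y]_{\q_0}$ one has $I(x)\subseteq(f)$, and $x_j\in(x_1,\dots,x_d)+(f)$ for $d<j\le r$.
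\end{enumerate}
Here $I(x)$ is obtained from $I$ by substituting $x$ for $X$.

By Popescu's theorem, $A\to S_\q$ factors through a smooth $R_\p$-algebra $C$ in which $X_j\in(X_1,\dots,X_d)C$ for $d<j\le r$. Let $c_1,\dots,c_b$ generate $C$, and write their images as $s_i/s$ with $s_i\in S$ and $s\in S\setminus\q$. Map the polynomial ring $C[v]$ to $S_\q$ by $v\mapsto s$, and let $C'$ be its localization at the contraction of $\q S_\q$. Send $y$ to $(s,s_1,\dots,s_b)$ in $S$, and send $(x,y)$ to $(X,v,vc_1,\dots,vc_b)$ in $C'$. This yields a surjection $R[x,y]_{\q_0}\to C'$ over $S_\q$. As $C'$ is essentially smooth over $R$, the kernel is generated by polynomials $f_k$ that satisfy (a), and (b) holds by construction. The images of the $f_k$ in $S$ are killed by some $s'\notin\q$. Add a variable $t\mapsto s'$ to the list $y$ and replace $f_k$ by $tf_k$. This proves the claim.
\end{pg}

\begin{pg}[The ring of approximate solutions]\label{U}
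Set $\kappa=8de+2$ and
\[
U=R[x,y,z_{kj}\mid1\le k\le l,\ 1\le j\le r]\big/\big(f_k-\textstyle\sum_{j\le r}z_{kj}x_j^\kappa\mid1\le k\le l\big).
\]
Map $U$ to $S$ by $z\mapsto0$, and let $\fP$ be the contraction of $\q$. Then:
\begin{enumerate}
\item[(a)] $\h\subseteq\h(U/R)\not\subseteq\q$.
\item[(b)] The sequence $x_1,\dots,x_d$ is regular on $U_\fP$ and on $S_\q$.
\item[(c)] $I(x)U_\fP\subseteq(x_1^{8e},\dots,x_d^{8e})U_\fP$.
\end{enumerate}
For (a), where $x_j$ with $j\le r$ is invertible one can solve the equations for the $z_{kj}$, and $U$ is smooth at $\fP$ by \pr{chart}(a). For (b), both rings are flat over $R_\p$ with regular closed fiber. The elements $x_1,\dots,x_d$ are independent in the cotangent space of $S_\q/\p S_\q$, hence also in that of $U_\fP/\p U_\fP$. Now apply \cite[cor.\ to thm.~22.5]{Mat}. For (c), set $J=(x_1,\dots,x_r)U_\fP$. The $f_k$ lie in $J^\kappa$, so \pr{chart}(b) and Nakayama's lemma give $J=(x_1,\dots,x_d)U_\fP$ and $I(x)\subseteq J^\kappa$.

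Properties (a)--(c) persist when we adjoin to $U$ a variable that maps to any given element of $S$.
\end{pg}

\begin{pg}[Conclusion]
Using a device of Ogoma \cite{Ogo}, we choose elements $\pi_i=u_ix_i^e$, for $i=1,\dots,d$, with $u_i\in U\setminus\fP$. Given $\pi_1,\dots,\pi_{i-1}$, consider the kernels of the localization maps of $S/(\pi_1^8,\dots,\pi_{i-1}^8)$ at $\q$ and of $U/(\pi_1^8,\dots,\pi_{i-1}^8)$ at $\fP$. The first is killed by an element outside $\q$; adjoin to $U$ a variable that maps to this element. Then choose $u_i\in U\setminus\fP$ that kills both kernels. By \pr{U}(b), in each of the two rings the annihilators of $\pi_i$ and $\pi_i^2$ are both equal to the kernel. These equalities survive the later adjunction of variables.

Set $B=U\otimes_{R[x]}A''$. The $\pi_i$ are strictly standard in $B$ over $U$, and $\h\subseteq\h(B/U)$. Let a bar denote reduction modulo $(\pi_1^8,\dots,\pi_d^8)$. The ring $\bar S_\q$ is artinian. By \pr{U}(c), sending $X$ to $x$ and $(w_{ij})$ to the identity matrix defines an $R[x]$-algebra map $A'\to\bar U_\fP$. Together with the retraction $A''\to A'$, it shows that $\bar B_\fP\to\bar S_\q$ factors through $\bar U_\fP$.

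By \pr{tools}(c) and \pr{tools}(b), applied over the base $U$, the map $B\to S$ factors through a $U$-algebra $B'$ of finite type with $\h\subseteq\h(B'/U)\not\subseteq\q$. The ideal $\h(B'/R)$ contains $\h(B'/U)\cap\h(U/R)$, so \pr{U}(a) gives $\h\subseteq\h(B'/R)\not\subseteq\q$. Thus $A\to B'\to S$ resolves at $\q$, and \pr{thm:des} is proved.\qed
\end{pg}

\section{Smooth models of modules}\label{sec:models}

From now on $R$ is again local. For $y=y_1,\dots,y_n$ we write $\Ry$ for the henselization of $R[y]_{(\m,y)}$. The following lemma is the core of Theorem~A.

\begin{lem}\label{lem:model}
Let $\Lambda$ be a module-finite $R$-algebra, and let $P$ and $\bh$ be as in \pr{lem:syz}, with $r\ge1$. Assume that the formal fiber at each prime in $Z=V(\bh)$ is geometrically regular. There exist a local homomorphism of $R$-algebras $\Ry\to\Rhat$ and a finitely generated $\Lambda_{\Ry}$-module $Q$ with
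\[
\Rhat\otimes_{\Ry}Q\cong P\qquad\text{and}\qquad\Tor_1^{\Ry}(\Rhat,Q)=0.
\]
\end{lem}

The proof takes four steps. We keep the notation $F$, $Y$, and $\Omega$ from \pr{lem:syz}. A \emph{model} is a smooth $R$-algebra $B$ with an $R$-algebra map $B\to\Rhat$. To \emph{enlarge} $B$ is to replace it by a model through which this map factors, and to base change all data. Since $B$ and $\Rhat$ are flat over $R$, one has
\begin{equation}\label{eq:ind}
\Tor_i^B(\Rhat,\Lambda_B)\cong\Tor_i^R(\Rhat,\Lambda)=0\quad\text{for }i>0.
\end{equation}

\begin{pg}[Lifting cycles]\label{cycles}
\emph{Let $B$ be a model, and let $C$ be a bounded $B$-complex whose terms are finite sums of copies of $\Lambda_B$. Assume that $\HH_i(\Rhat\otimes_BC)$ is supported in $Z$ for all $i<j$. Then, after enlarging $B$, any given $j$-cycle of $\Rhat\otimes_BC$ is the image of a cycle of $C$.}

To see this, choose a surjective quasiisomorphism $\widetilde C\to C$, where $\widetilde C$ is a bounded below complex of finite free $B$-modules. By \eqref{eq:ind} it remains a surjective quasiisomorphism over $\Rhat$, so the given cycle lifts to a cycle $z$ of $\Rhat\otimes_B\widetilde C$. The $B$-algebra
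\[
A=\Sym_B\big(\Coker(\partial_j^*\colon\widetilde C_{j-1}^*\to\widetilde C_j^*)\big)
\]
represents the functor of $j$-cycles of $\widetilde C$, so $z$ defines a map $A\to\Rhat$.

Let $\q\notin Z$ and set $\mathfrak r=\q\cap B$. The complex $\Rhat_\q\otimes_B\widetilde C$ has no homology below degree $j$. Hence the same holds for $k(\q)\otimes_B\widetilde C$ and for $k(\mathfrak r)\otimes_B\widetilde C$. It follows that $\widetilde C_{\mathfrak r}$ is the sum of a contractible complex and one concentrated in degrees $\ge j$. So the image of $(\partial_j)_{\mathfrak r}$ is a direct summand, and $A_{\mathfrak r}$ is a polynomial ring over $B_{\mathfrak r}$. Thus $A$ is smooth over $R$ at $\q\cap A$. By \pr{thm:des} the map $A\to\Rhat$ factors through a model, and the universal cycle provides the desired lift.
\end{pg}

\begin{pg}[Two complexes]
Let $X$ be a bounded complex of finite free $\Lambda_{\Rhat}$-modules with homology supported in $Z$. Suppose that $X_{\le j}$ is the base change of a complex of finite free $\Lambda_B$-modules. The differential $\partial^X_{j+1}$ amounts to finitely many $j$-cycles of $X_{\le j}$, and $\HH_i(X_{\le j})=\HH_i(X)$ for $i<j$. By \pr{cycles}, after enlarging $B$, the given descent of $X_{\le j}$ extends to one of $X_{\le j+1}$. The same argument applies to each truncation of $Y$.

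Starting from $B=R$ and $Y_0$, we obtain a complex $Y'$ of finite free $\Lambda_B$-modules with $\Rhat\otimes_BY'\cong Y_{\le2r+1}$. Next consider
\[
G=\K(\bh)\otimes_{\Rhat}F_{\le r+1}.
\]
This complex is concentrated in degrees $0,\dots,2r+1$, its homology is supported in $Z$, and $G_{\le r+1}=Y_{\le r+1}$. Starting from $Y'_{\le r+1}$, we obtain a complex $G'$ with $\Rhat\otimes_BG'\cong G$ and $G'_{\le r+1}=Y'_{\le r+1}$. Set $\Omega'=\Coker\partial^{Y'}_{r+1}$, so that $\Rhat\otimes_B\Omega'=\Omega$.
\end{pg}

\begin{pg}[An endomorphism]
By \pr{lem:syz} there is an idempotent $e\in\End(\Omega)$ with image isomorphic to $P$, and $Y_{\ge r}$ is a shifted resolution of $\Omega$. Hence $e$ lifts to a chain map $G_{\ge r}\to Y_{\ge r}$, which lands in degrees at most $2r+1$. This map is a $0$-cycle of $\Rhat\otimes_BC$, where
\[
C=\Hom_{\Lambda_B}(G'_{\ge r},Y'_{\ge r}).
\]
For $\q\notin Z$ the complex $G_\q$ is contractible, so $(G_{\ge r})_\q$ is homotopy equivalent to the module $\Omega_\q$ placed in degree $r$. Therefore $(\Rhat\otimes_BC)_\q$ has no homology in negative degrees. By \pr{cycles} we may assume that the chain map is defined over $B$. It then induces an endomorphism $e'$ of $\Omega'$ with $\Rhat\otimes_Be'=e$.
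\end{pg}

\begin{pg}[An idempotent]
Replace $B$ by its henselization at the contraction of $\m\Rhat$; the map to $\Rhat$ extends. The algebra $B$ was smooth and this prime has residue field $R/\m$, so now $B\cong\Ry$ for some $y$. Since $\HH_{r+1}(Y)=0$ and $r+2\le2r+1$, it follows from \pr{tor} and \eqref{eq:ind} that $\Tor_1^B(\Rhat,\Omega')=0$.

The commutative finite $B$-algebra $B[e']\subseteq\End(\Omega')$ is a product of local rings. Let $\varepsilon$ be the idempotent of the product of those factors in which $e'$ is a unit, and let $\bar\varepsilon$ be its image in $\Rhat[e]$. The idempotent $\bar\varepsilon e$ is a unit in $\bar\varepsilon\Rhat[e]$, so $\bar\varepsilon e=\bar\varepsilon$. A power of $(1-\varepsilon)e'$ lies in $(\m,y)B[e']$, so the idempotent $(1-\bar\varepsilon)e$ lies in $\m\Rhat[e]$ and is zero. Thus $\bar\varepsilon=e$, and the direct summand $Q=\varepsilon\Omega'$ has the properties claimed in \pr{lem:model}.\qed
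\end{pg}

\section{Descent of Koszul extensions}\label{sec:main}

\begin{pg}[Parametrizations]\label{par}
A \emph{parametrization} of a homologically finite $\Rhat$-complex $N$ consists of a local homomorphism of $R$-algebras $\varphi\colon\Ry\to\Rhat$ and a homologically finite $\Ry$-complex $L$ with $\Rhat\Lt_\varphi L\simeq N$. The notion is modeled on the parametrized form of Artin approximation due to P\l oski \cite{Plo}.

Set $\eta=\varphi(y)$. The completion of $\Ry$ is $T=\Rhat[[y]]$, and $\varphi$ extends to a surjection $T\to\Rhat$ whose kernel is generated by the regular sequence $y-\eta$. So, for every $\Ry$-complex $L$ and with $\widehat L=T\otimes_{\Ry}L$, there is an isomorphism
\begin{equation}\label{eq:spec}
\Rhat\Lt_\varphi L\simeq K^T(y-\eta)\otimes_T\widehat L\quad\text{in }\D(\Rhat).
\end{equation}
\end{pg}

Theorem~A is the henselian case of part (b) below. For excellent $R$, parts (b) and (c) recover \cite[thm.~(3.3)]{CS}.

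\begin{thm}\label{thm:main}
Let $R$ be a local ring and $N$ a homologically finite $\Rhat$-complex. Assume that the formal fiber at each $\q\in W(N)$ is geometrically regular. Let $\ba$ be a co-complete sequence and set $\K=\K(\ba)$.
\begin{enumerate}
\item[(a)] $N$ has a parametrization.
\item[(b)] There is a homologically finite complex $M$ over the henselization $R^h$ with $\K\otimes_{R^h}M\simeq\K\otimes_{\Rhat}N$ in $\D(\K)$. If $N$ is a module, then $M$ can be chosen to be a module.
\item[(c)] For finitely many such complexes $N$, one can replace $R^h$ in \textup{(b)} by a common pointed \'etale neighborhood of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Take $\Lambda$, $P$, and $\Phi$ from \pr{prp:proj}, and let $\bh$ generate $\fe(N)$. Lemma \pr{lem:model} provides $\varphi$ and $Q$. By \eqref{eq:spec} and Koszul rigidity, $\Tor_i^{\Ry}(\Rhat,Q)=0$ for all $i>0$. The terms of $L=\Phi(Q)$ are direct summands of $Q$, so
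\[
\Rhat\Lt_\varphi L\simeq\Rhat\otimes_\varphi\Phi(Q)\cong\Phi(P)\simeq N.
\]

(b) We use the notation of \pr{par}. Fix $t\ge1$. From $\Rhat=R+(\ba)\Rhat$ and $\Rhat=R+\m^t\Rhat$ one gets $\Rhat=R+\m^t(\ba)\Rhat$. Choose $\eta'_i\in\m$ with $\eta'_i-\eta_i\in\m^t(\ba)\Rhat$. Let $\sigma\colon\Ry\to R^h$ be the $R$-algebra map with $\sigma(y)=\eta'$, and set $M=R^h\Lt_\sigma L$. By \eqref{eq:spec},
\[
\Rhat\otimes_{R^h}M\simeq K^T(y-\eta')\otimes_T\widehat L.
\]
In particular, $M$ is homologically finite.

Write $\eta'_i-\eta_i=\sum_jc_{ij}a_j$. Let $\alpha_j$, $\beta_i$, and $\beta'_i$ be the Koszul generators with boundaries $a_j$, $y_i-\eta_i$, and $y_i-\eta'_i$. The assignment $\alpha_j\mapsto\alpha_j$ and $\beta_i\mapsto\beta_i'+\sum_jc_{ij}\alpha_j$ is a $\K$-linear isomorphism of DG $T$-algebras $K^T(\ba,y-\eta)\cong K^T(\ba,y-\eta')$. Hence in $\D(\K)$ one has
\[
\K\otimes_{\Rhat}N\simeq K^T(\ba,y-\eta)\otimes_T\widehat L\cong K^T(\ba,y-\eta')\otimes_T\widehat L\simeq\K\otimes_{R^h}M.
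\]

Assume now that $N$ is a module. By \eqref{eq:infsup} and \eqref{eq:spec} we may take $L$ to be a module, and $C=K^T(y-\eta)\otimes_T\widehat L$ has $\HH_1(C)=0$. By Koszul rigidity it suffices to show that, for large $t$, this vanishing persists for the differential $\partial'$ defined by $y-\eta'$. We recall the argument, which is due to Eisenbud \cite{Eis}.

Let $\n$ be the maximal ideal of $T$, and set $\n^j=T$ for $j\le0$. By the Artin--Rees lemma there is a $c\ge0$ with $\n^jC\cap\partial C\subseteq\partial(\n^{j-c}C)$ for all $j$. Take $t>c$. If $z\in\n^jC_1$ and $\partial'z=0$, then $\partial z\in\n^{j+t}C_0$. As $\HH_1(C)=0$, it follows that $z=z_1+\partial w$ with $z_1\in\n^{j+t-c}C_1$. Then $\partial w\in\n^jC_1$, so we can choose $w\in\n^{j-c}C_2$. Now $z-\partial'w$ is a $\partial'$-cycle in $\n^{j+1}C_1$. By induction and Krull's intersection theorem, every $\partial'$-cycle in $C_1$ is a $\partial'$-boundary.

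(c) The ring $R^h$ is the filtered colimit of the pointed \'etale neighborhoods and is flat over each of them. Finitely many bounded complexes of finitely generated $R^h$-modules are therefore extended from a common one.
\end{proof}

\begin{exa}
Let $J$ be an ideal such that $R/J$ is excellent. The formal fibers of $R$ at primes containing $J$ are formal fibers of $R/J$, so the theorem applies to every $N$ with $W(N)\subseteq V(J\Rhat)$.

For instance, let $V$ be a discrete valuation ring that is not excellent, with uniformizer $\pi$ and residue field $k$. The henselian ring $R=V\langle x_1,x_2\rangle$ is not excellent, but $R/(\pi)$ is. If $g\in x_1k[[x_1]]$ is transcendental over $k(x_1)$, then the ideal $I=(\pi,x_2-g)$ of $\Rhat$ is a module with $W(I)\subseteq V(\pi)$. It is not extended, since its Fitting ideal $I$ is not generated by elements of $R$. Thus neither \cite[thm.~A]{CS} nor Elkik's theorem covers it.
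\end{exa}

\section{Necessity of the hypotheses}\label{sec:sharp}

We first show that the condition on fibers in \pr{thm:main}(a) cannot be relaxed at any prime, if one allows finite extensions of $R$.

\begin{prp}\label{prp:sharp}
For a closed subset $Z$ of $\Spec\Rhat$ the following are equivalent.
\begin{enumerate}
\item[(i)] The formal fiber at each $\q\in Z$ is geometrically regular.
\item[(ii)] For every module-finite local $R$-algebra $R'$, every homologically finite $\widehat{R'}$-complex $N$ with $W_{R'}(N)$ lying over $Z$ has a parametrization over $R'$.
\end{enumerate}
\end{prp}

\begin{proof}
The formal fibers of $R'$ arise from those of $R$ by finite field extension and localization. So (i) implies (ii) by \pr{thm:main}.

Suppose that (i) fails at $\q$, and set $\p=\q\cap R$. There is a finite, purely inseparable, possibly trivial, extension $k'$ of $k(\p)$ such that the local ring $k'\otimes_{k(\p)}\Rhat_\q/\p\Rhat_\q$ is singular. Choose a local domain $R'$, finite over $R/\p$, with fraction field $k'$. The singular ring above is $\widehat{R'}_{\q'}$ for a prime $\q'$ over $\q$ with $\q'\cap R'=0$. For $N=\widehat{R'}/\q'$ the set $W_{R'}(N)\subseteq V(\q')$ lies over $Z$. Assume that $(\varphi,L)$ is a parametrization of $N$. The prime $\varphi^{-1}(\q')$ meets $R'$ in zero, so the localization of $R'\langle y\rangle$ at this prime is regular, and $L$ is perfect there. Hence $N_{\q'}=k(\q')$ is perfect over $\widehat{R'}_{\q'}$, a contradiction.
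\end{proof}

For part (b) of \pr{thm:main} we prove only a global converse.

\begin{prp}\label{prp:ap}
Assume that the conclusion of \cite[thm.~A]{CS} holds for all finitely generated modules over the completion of every module-finite local $R$-algebra. Then $R$ is excellent and henselian.
\end{prp}

\begin{proof}
By \cite{Rot90} it suffices to verify the approximation property. Let $f_1,\dots,f_l$ be polynomials over $R$ in $n$ variables, of degree at most $d\ge1$, with a common zero $\eta\in\Rhat^n$. Fix $t\ge1$. Set $\tilde f_j=x_0^df_j(x_1/x_0,\dots,x_n/x_0)$ and
\[
R'=R[x_0,\dots,x_n]\big/\big((\tilde f_1,\dots,\tilde f_l)+(x_0,\dots,x_n)^{d+1}\big).
\]
Make $N=\Rhat[u]/(u^{d+1})$ an $\widehat{R'}$-module by $x_0\mapsto u$ and $x_i\mapsto\eta_iu$. Let $\ba$ generate $\m^t$. It is co-complete in $R'$; let $M$ be an $R'$-complex with the same Koszul extension as $N$.

Apply $R/\m\Lt_R-$ to the isomorphism of Koszul extensions and compare dimensions. This shows that $M$ is isomorphic to a module that is $R$-free of rank $d+1$. Taking $\HH_0$ gives $M/\m^tM\cong N/\m^tN$. So we can identify $M$ with $R[u]/(u^{d+1})$ in such a way that $x_0$ acts as $u$, and $x_i$ acts as a polynomial $g_i(u)\equiv\eta_iu$ modulo $\m^t$. The relation $x_0^dx_i=0$ forces $g_i(0)=0$. If $\eta'_i$ is the linear coefficient of $g_i$, then $0=\tilde f_j(u,g)=f_j(\eta')u^d$. Hence $\eta'\in R^n$ is a solution congruent to $\eta$ modulo $\m^t$.
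\end{proof}

\section{Exact descent}\label{sec:exact}

The two results of this section together give Theorem~B. No assumption is made on formal fibers.

\begin{thm}\label{thm:punct}
Let $N$ be a homologically finite $\Rhat$-complex with $W(N)\subseteq V(\ba\Rhat)$ for some co-complete sequence $\ba$. Then $W(N)$ is empty. If $R$ is henselian, then $N$ is extended.
\end{thm}

\begin{proof}
Take $\Lambda$, $P$, and $\Phi$ from \pr{prp:proj}. Let $\bh$ consist of powers of the elements of $\ba$ that lie in $\fe(N)$, and form $Y$ and $\Omega$ as in \pr{lem:syz}. The ring $R/(\bh)$ is complete. So $\HH(Y)$ is finitely generated over $R$, and the multiplication map $\Rhat\otimes_R\HH(Y)\to\HH(Y)$ is bijective. Choose a resolution $Y'\to Y$ by a bounded below complex of finite free $\Lambda$-modules. The induced map $\Rhat\otimes_RY'\to Y$ is a quasiisomorphism, hence a homotopy equivalence. Therefore $\Omega$ is a direct summand of $(\Rhat\otimes_R\Coker\partial^{Y'}_{r+1})\oplus Y_{r-1}$.

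Thus $P$ is the image of an idempotent endomorphism $e$ of $\Rhat\otimes_RQ$, for a finitely generated $\Lambda$-module $Q$. So $N$ is a direct summand of $\Rhat\otimes_R\Phi(Q)$, and $W(N)$ is empty.

If $R$ is henselian, then idempotents lift modulo $\m$ in the finite $R$-algebra $\End_\Lambda(Q)$. Choose an idempotent $e_0$ in this algebra with $e_0\equiv e$ modulo $\m$. The unit $ee_0+(1-e)(1-e_0)$ conjugates $e_0$ to $e$. Hence $P\cong\Rhat\otimes_Re_0Q$ and $N\simeq\Rhat\otimes_R\Phi(e_0Q)$.
\end{proof}

\begin{thm}\label{thm:local}
Let $R$ be henselian and $N$ a homologically finite $\Rhat$-complex. Then $N$ is extended if and only if, for every $\q\in\Spec\Rhat$, the completion of $N_\q$ is a direct summand of a complex extended from the completion of $R_{\q\cap R}$.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency it is enough, by \pr{thm:punct}, to show that $W(N)$ is empty. Suppose that $\q$ is minimal in $W(N)$. Set $\p=\q\cap R$ and $A=R_\p$, let $T$ be the completion of $\Rhat_\q$, and set $N_T=T\otimes_{\Rhat}N$. The homomorphism $\widehat A\to T$ is flat and local. By \pr{lem:bc} the set $W_A(N_T)$ consists of the maximal ideal of $T$ alone.

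Homologically finite complexes over a complete local ring have the Krull--Schmidt property. So each indecomposable summand $N_1$ of $N_T$ is the image of an idempotent $e\ne0$ on $T\otimes_{\widehat A}M$, for some indecomposable homologically finite $\widehat A$-complex $M$. The ring $E=\End_{\D(\widehat A)}(M)$ is local. Consider its two-sided ideal
\[
J=\{f\in E\mid\p^nf\subseteq E_A(M)\text{ for some }n\}.
\]
As $e$ factors through $N_T$, a power of $\p$ multiplies $e$ into $E_A(T\otimes_{\widehat A}M)$. By \pr{lem:bc} and flatness, $e\in T\otimes_{\widehat A}J$. If $J\ne E$, then a power of $J$ lies in $\p E$. The idempotent $e$ then lies in $\p(T\otimes_{\widehat A}E)$, which is impossible. So $1\in J$, that is, $W_A(M)\subseteq V(\p\widehat A)$.

Theorem \pr{thm:punct}, applied to $A$, shows that $M$ is a direct summand of a complex extended from $A$. The same then holds for each $N_1$, and hence for $N_T$. This contradicts $W_A(N_T)\ne\emptyset$.
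\end{proof}

\section{Applications I: The Auslander Condition}\label{sec:ac}

\begin{pg}[Auslander Conditions]
The \emph{Auslander Condition} on $R$ asks that each finitely generated module $M$ admit a bound $b$ with the following property: if $X$ is finitely generated and $\Ext_R^i(M,X)=0$ for $i\gg0$, then $\Ext_R^i(M,X)=0$ for $i>b$. The \emph{Uniform Auslander Condition} asks for one $b$ that works for all $M$.
\end{pg}

The next proof is that of \cite[thm.~(4.4)]{CS}, with \pr{thm:main} in place of the reduction to maximal Cohen--Macaulay modules.

\begin{thm}\label{thm:ac}
Let $R$ be an excellent henselian local ring. Each of the two conditions holds for $R$ if and only if it holds for $\Rhat$.
\end{thm}

\begin{proof}
Descent follows from faithful flatness. For ascent, let $\ba$ generate $\m$ and set $\K=\K(\ba)$. Given finitely generated $\Rhat$-modules $N$ and $Y$, Theorem \pr{thm:main} yields finitely generated $R$-modules $M$ and $X$ with the same Koszul extensions. The module $M$ is chosen independently of $Y$. Adjunction, tensor evaluation, and \eqref{eq:infsup} give
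\[
\inf\RHom_{\Rhat}(N,Y)=\inf\RHom_{\K}(\K\otimes_{\Rhat}N,\K\otimes_{\Rhat}Y)=\inf\RHom_R(M,X).
\]
So a bound for $M$ is also a bound for $N$.
\end{proof}

\section{Applications II: Dualizing and semidualizing complexes}\label{sec:sdc}

A homologically finite $R$-complex $C$ is called \emph{semidualizing} when the natural map $R\to\RHom_R(C,C)$ is an isomorphism. The following contains Theorem~D, since quotients of regular local rings have complete intersection formal fibers.

\begin{thm}\label{thm:sdc}
Let $R$ be a henselian local ring.
\begin{enumerate}
\item[(a)] $R$ has a dualizing complex if and only if its formal fibers are Gorenstein.
\item[(b)] Assume that for each $\q\in\Spec\Rhat$, the formal fiber at $\q$ is either geometrically regular, or a complete intersection with $k(\q)$ separable over $k(\q\cap R)$. Then $\Rhat\otimes_R-$ induces a bijection between the isomorphism classes of semidualizing complexes over $R$ and over $\Rhat$.
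\end{enumerate}
\end{thm}

\begin{proof}
For $\q\in\Spec\Rhat$ and $\p=\q\cap R$, let $A$ and $T$ be the completions of $R_\p$ and $\Rhat_\q$. The closed fiber of the flat local map $A\to T$ is the completion of the formal fiber at $\q$.

(a) Necessity is classical; see \cite[Tag 0AWY]{St}. Conversely, along a flat local homomorphism with Gorenstein closed fiber, a homologically finite complex is dualizing if and only if its base change is \cite[thm.~(5.1)]{AF}. Let $D$ be dualizing for $\Rhat$. Then $T\otimes_{\Rhat}D$ is dualizing for $T$, and so is the base change of a dualizing $A$-complex. The two agree up to shift. By \pr{thm:local} one has $D\simeq\Rhat\otimes_RM$ for some $M$, and $M$ is dualizing for $R$.

(b) By \cite[(A.1)]{CS} it suffices to show that each semidualizing $\Rhat$-complex $C$ is extended. We verify the condition in \pr{thm:local}.

There is a factorization $A\to A'\to T$ in which $A'$ is complete local and flat over $A$ with geometrically regular closed fiber, and $T$ is the quotient of $A'$ by a regular sequence. In the first case of the hypothesis take $A'=T$. In the second case take a Cohen factorization \cite[thm.~(1.1)]{AFH}. The closed fiber of $A\to A'$ is then regular with separable residue field, hence geometrically regular. The kernel of $A'/\p A'\to T/\p T$ is generated by a regular sequence, and by flatness of $T$ over $A$ this lifts to a regular sequence generating the kernel of $A'\to T$.

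As $A$ is complete, $A\to A'$ is a regular homomorphism by Andr\'e's theorem \cite{And}. By \cite[prop.~(5.6)]{CS}, which rests on Yoshino's lifting theorem \cite{Yos}, there is a semidualizing $A'$-complex $C'$ with $T\Lt_{A'}C'\simeq T\otimes_{\Rhat}C$. Since $\Ext^1_{A'}(C',C')=0$, Lemma \pr{lem:rigid} shows that $C'$ is a direct summand of a complex extended from $A$. Hence so is $T\otimes_{\Rhat}C$.
\end{proof}

We do not know whether separability can be omitted in (b).

\appendix
\section{Rigid complexes are summands of extended ones}

The lemma below is a version of the familiar principle that a rigid object is locally constant in a smooth family.

\begin{lem}\label{lem:rigid}
Let $A\to T$ be a regular local homomorphism and $N$ a homologically finite $T$-complex. If $\Ext^1_T(N,N)=0$, then $W_A(N)$ is empty.
\end{lem}

\begin{proof}
Let $F$ be a bounded below resolution of $N$ by finite free modules, fix $m\ge\sup N$, and set $X=\tau_{\le m}F$. By Popescu's theorem, $F_{\le m+2}\cong T\otimes_BF'$ for a smooth $A$-algebra $B$ mapping to $T$ and a complex $F'$ of finite free $B$-modules. Set $X'=\tau_{\le m}F'$. Then $T\otimes_BX'\cong X$, and $\Tor_1^B(T,X'_m)=0$ by \pr{tor}.

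Let $U$ be the localization of $T\otimes_AB$ at the preimage of the maximal ideal under the multiplication map to $T$. It is flat over $B$ and essentially smooth over $T$, so the kernel of $U\to T$ is generated by a regular sequence $y_1,\dots,y_n$. Set $K_i=K^U(y_1,\dots,y_i)$. By Koszul rigidity, $K_n\otimes_BX'\to X$ is a quasiisomorphism. The complex $H=\Hom_T(F,U\otimes_BX')$ consists of finitely generated $U$-modules, and
\[
K_n\otimes_UH\simeq\Hom_T(F,X)\simeq\RHom_T(N,N).
\]
Thus $\HH_{-1}(K_n\otimes_UH)=0$. Nakayama's lemma gives $\HH_{-1}(K_i\otimes_UH)=0$ for all $i$, so each map $\HH_0(K_i\otimes_UH)\to\HH_0(K_{i+1}\otimes_UH)$ is surjective. Hence $\HH_0(H)\to\End_{\D(T)}(N)$ is surjective.

The complex $H$ is a localization of $\Hom_T(F,T\otimes_AX')$, and the elements inverted act on $\End_{\D(T)}(N)$ through units of $T$. So $1_N$ factors through a chain map $F\to T\otimes_AX'$. Since $X'$ is bounded and each $F_i$ is finitely generated, this map lands in $T\otimes_AM$ for a finitely generated $A$-subcomplex $M$ of $X'$.
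\end{proof}

\end{document}
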